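\documentclass{article}
\usepackage{amsfonts,amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\tr}{\mathrm{tr}\,}
\newcommand{\diag}[1]{\mathrm{diag}\,(#1)}
\newcommand{\A}{\mathcal{A}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\V}{\mathcal{V}}

\begin{document}

\title{Any $k$ bounded self-adjoint operators lie in the real span of
$k+O(\sqrt{k})$ orthoprojections}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that any $k$ bounded self-adjoint operators on an
infinite-dimensional Hilbert space are integral linear combinations of
one and the same family of fewer than $k+2\sqrt{2k}+5$ orthoprojections.
We also find $k$ operators of finite rank which require more than
$k+\sqrt{2k}-3/2$ orthoprojections, even with real coefficients. The same
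two bounds hold in every unital properly infinite $C^*$-algebra. For
Hermitian matrices the answer is about twice as large: $2k+5$
orthoprojections always suffice, and $2k$ are needed for $n\times n$
matrices with $n\ge 2k$.
\end{abstract}

\sloppy

\section{Introduction}

Let $H$ be a separable infinite-dimensional Hilbert space. The question
of how many orthoprojections are needed to write a given operator on $H$
as their linear combination goes back to P.~Fillmore \cite{Fillmore67},
who used $257$. For a self-adjoint operator the numbers $9$, $8$, $6$ and
$5$ were obtained in \cite{Fill69}, \cite{PeTo67}, \cite{Paszkiew80} and
\cite{Matsumoto84} respectively. The final answer is $4$, see
V.~Rabanovich \cite{Rab16} and S.~Goldstein and A.~Paszkiewicz
\cite{GolPasz92,GolPasz20}. Four orthoprojections also suffice for a
Hermitian matrix, by a theorem of Y.~Nakamura \cite{Nakamura84}, while
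three do not suffice in dimensions $n\ge 76$ \cite{Rab16}. For linear
spans of projections in simple $C^*$-algebras we refer to
\cite{Marcoux02}.

An arbitrary operator is a pair of self-adjoint ones. Decomposing them
separately takes $8$ orthoprojections, and it is left open in \cite{Rab16}
whether this is wasteful. Behind this question there is a general one:
how much can be saved when several operators share their orthoprojections?
In other words, how many yes--no measurements are needed to recover
linearly the expectation values of $k$ given observables in every state?
For a $C^*$-algebra $\A$ we denote by $\nu(\A,k)$ the least $N$ such that
any $k$ self-adjoint elements of $\A$ lie in the real span of some $N$
orthoprojections from $\A$. For the algebra $L(H)$ of bounded operators
and for the matrix algebras $M_n$, the results above give the bound $4k$.
We have not found a better general bound in the literature.

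We determine the growth of $\nu$ in both cases. By Theorem \ref{th1},
\begin{equation}\label{eq1}
k+\sqrt{2k}-\tfrac32<\nu(L(H),k)<k+2\sqrt{2k}+5 .
\end{equation}
So the cost of a self-adjoint operator is asymptotically one
orthoprojection instead of four, and the excess over the trivial lower
bound $k$ has the exact order $\sqrt k$. The same estimates hold in every
unital properly infinite $C^*$-algebra. This class contains all infinite
von Neumann factors, the Calkin algebra and the Cuntz algebras. The upper
bound is attained with integer coefficients. For matrices, Theorem
\ref{th2} gives
\begin{equation}\label{eq2}
2k\le \nu(M_n,k)\le 2k+5\qquad (n\ge 2k).
\end{equation}
Thus, unlike the case of one operator, the finite-dimensional and the
infinite-dimensional problems have different answers, already in the
leading term. The upper bounds improve on $4k$ for every $k\ge3$. They
give nothing new for $k\le2$, and we do not determine the constant in
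front of $\sqrt k$ in (\ref{eq1}).

For the upper bound in (\ref{eq1}) we arrange the operators in a
rectangular array. Each operator gets one orthoprojection of its own, and
the remaining ones are shared by a whole row or a whole column. This leads
to a linear equation, which we solve with the help of isometries with
orthogonal ranges. Pushing an error term into smaller and smaller corners
by isometries is a classical device in the theory of commutators
\cite{Halmos54}. The scheme of solving a linearized equation in this way
and then applying a fixed point argument was used by T.~Tao \cite{Tao19}
for commutators close to the identity. For the upper bound in (\ref{eq2})
we use two interlocking systems of $2\times2$ blocks, of the kind familiar
from the study of sums of orthoprojections \cite{KRS02}. The lower bounds
are proved in Section \ref{sec4} by counting parameters.

An orthoprojection is an element $P=P^*=P^2$, and a \emph{symmetry} is an
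element $S=S^*=S^{-1}$. We write $I$ for the identity, $\A_{sa}$ for the
real Banach space of self-adjoint elements of $\A$, $\tr$ for the trace of
a matrix and $\diag{B,C}$ for a block diagonal operator. A nonzero unital
$C^*$-algebra is \emph{properly infinite} if it contains two isometries
with orthogonal ranges. It then contains any finite number of such
isometries. Dimensions of sets of matrices are real dimensions.

\section{Preliminaries}

We begin with a description of the orthoprojections near a given one. Let
$S$ be a symmetry in a unital $C^*$-algebra $\A$ and $E=(I+S)/2$. Put
\[
\T(S)=\{X\in\A_{sa}: XS=-SX\}.
\]
For $X\in\T(S)$ with $\|X\|<1/2$ define
\[
P_S(X)=X+\tfrac12\left(I+S\sqrt{I-4X^2}\right).
\]
Since $X^2$ commutes with $S$, the element $2P_S(X)-I$ is the sum of two
anticommuting self-adjoint elements with the squares $4X^2$ and $I-4X^2$.
Hence $P_S(X)$ is an orthoprojection. This is a form of the two subspaces
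model of \cite{Halmos2s}. By the binomial series, $P_S$ is a continuously
differentiable map and
\[
P_S(X)=E+X+O(\|X\|^2).
\]
The path $P_S(tX)$, $0\le t\le1$, shows that $P_S(X)$ is unitarily
equivalent to $E$.

The next statement reduces our decompositions to linear problems.

\begin{proposition}\label{prop1}
Let $S_1,\dots,S_r$ be symmetries in $\A$, not necessarily different, and
$E_j=(I+S_j)/2$. Let $(c_{lj})$ be a real $m\times r$ matrix and $\V$ a
finite-dimensional subspace of $\A_{sa}$. Suppose that the linear map
\[
\Lambda:\T(S_1)\oplus\dots\oplus\T(S_r)\oplus\V^m\to\A_{sa}^m,\qquad
\Lambda(X,V)=\Bigl(\sum_{j=1}^r c_{lj}X_j+V_l\Bigr)_{l=1}^m ,
\]
has a bounded linear right inverse. Then there is $\varepsilon>0$ such
that any $T_1,\dots,T_m\in\A_{sa}$ with $\|T_l\|<\varepsilon$ can be
written as
\[
T_l=\sum_{j=1}^r c_{lj}(P_j-E_j)+V_l,\qquad l=1,\dots,m,
\]
where $V_l\in\V$ and $P_j$ is an orthoprojection unitarily equivalent to
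$E_j$.
\end{proposition}
{\bf Proof}.
The map
\[
\Phi(X,V)=\Bigl(\sum_{j=1}^r c_{lj}\bigl(P_{S_j}(X_j)-E_j\bigr)+V_l\Bigr)_{l=1}^m
\]
is continuously differentiable near $0$, $\Phi(0)=0$ and
$\Phi'(0)=\Lambda$. If $\Gamma$ is a bounded linear right inverse of
$\Lambda$, then the derivative of $\Phi\circ\Gamma$ at $0$ is the identity
map of $\A_{sa}^m$. By the inverse function theorem, the range of
$\Phi\circ\Gamma$ contains a neighborhood of $0$. \qed

\medskip
For the lower bounds we need the following standard facts on semialgebraic
sets, see \cite{BCR98}. The polynomial image of such a set is
semialgebraic, and its dimension is not larger. If all fibers of a
polynomial map from such a set to $\mathbb{R}^a$ have dimension at most
$f$, then the set has dimension at most $a+f$. Finally, $\mathbb{R}^a$ is
not a finite union of semialgebraic sets of dimension less than $a$.

\begin{proposition}\label{prop2}
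For every Hermitian $n\times n$ matrix $G$, the set of Hermitian matrices
$p$ with $p-p^2=G$ has dimension at most $n^2/2$. In particular, this is
true for the set of all orthoprojections in $M_n$.
\end{proposition}
{\bf Proof}.
A solution $p$ commutes with $G$. On an eigenspace of $G$ of dimension
$h$ it satisfies a fixed quadratic equation, so it is determined there by
the eigenspace of one of the roots. These eigenspaces run over finitely
many Grassmannians of dimensions $2a(h-a)\le h^2/2$. The sum of the
numbers $h^2/2$ over the eigenspaces of $G$ is at most $n^2/2$. \qed

\section{Main theorem}

Throughout this section $\A$ is a unital properly infinite $C^*$-algebra.
Fix $r\ge2$ and isometries $s_1,\dots,s_r\in\A$ with orthogonal ranges. We
set
\[
F_i=s_is_i^*,\qquad F_0=I-F_1-\dots-F_r,\qquad v_i=s_i(I-F_i),
\qquad i=1,\dots,r .
\]
Then $v_i^*v_i=I-F_i$ and $v_iv_i^*\le F_i$. Therefore
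\begin{equation}\label{eq3}
S_i=v_i+v_i^*+(F_i-v_iv_i^*)
\end{equation}
is a symmetry, and
\begin{equation}\label{eq4}
S_i(I-F_i)=v_i .
\end{equation}
So $S_i$ moves the whole complement of $F_i$ inside $F_i$.

For a vector $w=(\alpha,\beta)\in\mathbb{R}^2$ and a pair
$Y=(Y',Y'')\in\A^2$ we write $w\cdot Y=\alpha Y'+\beta Y''$. For $D\in\A$
we write $wD$ for the pair $(\alpha D,\beta D)$. The following proposition
is the key step. It says that two unknown operators can satisfy any number
of conditions, each of which would take away half of the parameters of an
operator in finite dimensions.

\begin{proposition}\label{prop3}
Let $w_1,\dots,w_r\in\mathbb{R}^2$ be pairwise linearly independent. For
any $R_1,\dots,R_r\in\A_{sa}$ there is a pair $Y\in\A_{sa}^2$ such that
\[
w_i\cdot Y+R_i\in\T(S_i),\qquad i=1,\dots,r .
\]
The pair $Y$ can be chosen as a bounded linear function of
$(R_1,\dots,R_r)$.
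\end{proposition}
{\bf Proof}.
Dividing $w_i$ and $R_i$ by the length of $w_i$, we may assume that the
$w_i$ are unit vectors. Then
\[
\kappa=\max_{i\ne j}|\langle w_i,w_j\rangle|<1 .
\]

1. Put $X_i=w_i\cdot Y+R_i$. It is enough to arrange that
\begin{align}
F_iX_i(I-F_i)&=0,\label{eq5}\\
F_iX_iF_i&=-v_iX_iv_i^*\label{eq6}
\end{align}
for $i=1,\dots,r$. Indeed, let $A_i=(I-F_i)X_i(I-F_i)$. By (\ref{eq4}) we
have $S_iA_iS_i=v_iX_iv_i^*$. So (\ref{eq5}), its adjoint and (\ref{eq6})
give $X_i=A_i-S_iA_iS_i$, and this element anticommutes with $S_i$.

2. We first choose the off-diagonal blocks of $Y$ with respect to
$F_0,\dots,F_r$. For $1\le i<j\le r$ the vectors $w_i$ and $w_j$ form a
basis of $\mathbb{R}^2$. Hence there is a unique pair
$Y_{ij}\in(F_i\A F_j)^2$ with
\[
w_i\cdot Y_{ij}=-F_iR_iF_j,\qquad w_j\cdot Y_{ij}=-F_iR_jF_j .
\]
For $1\le i\le r$ put $Y_{0i}=-w_i\,F_0R_iF_i$. For $0\le i<j\le r$ put
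$Y_{ji}=Y_{ij}^*$, the adjoint being taken in each coordinate. Let
$Y^{0}\in\A_{sa}^2$ be the sum of all $Y_{ij}$ with $i\ne j$. By
construction,
\[
F_i(w_i\cdot Y^0+R_i)F_j=0\qquad
\text{for }1\le i\le r,\quad 0\le j\le r,\quad j\ne i .
\]
Consequently (\ref{eq5}) holds for every pair of the form
\[
Y=Y^0+\sum_{j=1}^r w_jD_j,\qquad D_j=D_j^*\in F_j\A F_j .
\]

3. It remains to choose the $D_j$. We have $F_iY^0F_i=0$ and $v_iD_i=0$.
So (\ref{eq6}) is the system
\begin{equation}\label{eq7}
D_i+v_i\Bigl(\sum_{j\ne i}\langle w_i,w_j\rangle D_j\Bigr)v_i^*
=-F_iR_iF_i-v_i(w_i\cdot Y^0+R_i)v_i^*,\qquad i=1,\dots,r.
\end{equation}
Every term of the $i$-th equation is a self-adjoint element of
$F_i\A F_i$. We regard (\ref{eq7}) as one equation in the direct sum of
the spaces $(F_i\A F_i)_{sa}$ with the maximum norm. The elements $D_j$
lie in mutually orthogonal corners, whence
\[
\Bigl\|\sum_{j\ne i}\langle w_i,w_j\rangle D_j\Bigr\|
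=\max_{j\ne i}|\langle w_i,w_j\rangle|\,\|D_j\|
\le\kappa\max_j\|D_j\| .
\]
Thus the left side of (\ref{eq7}) is the identity map plus a linear map of
norm at most $\kappa<1$, and (\ref{eq7}) is solved by the Neumann series.
Both $Y^0$ and the solution $(D_1,\dots,D_r)$ are bounded linear functions
of $(R_1,\dots,R_r)$. \qed

\begin{thm}\label{th1}
Let $\A$ be a unital properly infinite $C^*$-algebra. Then for every
$k\ge1$
\[
k+\sqrt{2k}-\tfrac32<\nu(\A,k)<k+2\sqrt{2k}+5 .
\]
More precisely, if $m$ and $b$ are positive integers with $mb\ge k$, then
any $k$ self-adjoint elements of $\A$ are linear combinations, with integer
coefficients, of the same $k+m+2b+2$ orthoprojections.
\end{thm}
{\bf Proof}.
The lower bound is Corollary \ref{cor3} below. Here we prove the other
statements.

Take $r=m+2$, the symmetries (\ref{eq3}) and $E_i=(I+S_i)/2$. Consider the
linear map
\[
\Lambda:\T(S_1)\oplus\dots\oplus\T(S_{m+2})\to\A_{sa}^m,\qquad
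\Lambda(X)=\bigl(X_i-X_{m+1}-iX_{m+2}\bigr)_{i=1}^m .
\]
The vectors
\[
w_i=(1,i)\quad(1\le i\le m),\qquad w_{m+1}=(1,0),\qquad w_{m+2}=(0,1)
\]
are pairwise linearly independent, and $w_i=w_{m+1}+iw_{m+2}$ for
$i\le m$. Given $R_1,\dots,R_m\in\A_{sa}$, put $R_{m+1}=R_{m+2}=0$ and
take $Y$ from Proposition \ref{prop3}. The elements $X_i=w_i\cdot Y+R_i$
belong to $\T(S_i)$ and satisfy $\Lambda(X)=(R_1,\dots,R_m)$. So $\Lambda$
has a bounded linear right inverse. Let $\varepsilon$ be the number given
by Proposition \ref{prop1} with $\V=0$.

Place the $k$ given elements in different cells of an array $(T_{ij})$
with $m$ rows and $b$ columns, and fill the other cells with zeros. Choose
a positive integer $q$ such that $\|T_{ij}\|<q\varepsilon$ for all $i,j$.
We apply Proposition \ref{prop1} to each column of $(T_{ij}/q)$
separately. For the $j$-th column it gives orthoprojections
$P_{1j},\dots,P_{m+2,j}$ such that, for $1\le i\le m$,
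\begin{equation}\label{eq8}
T_{ij}=q(P_{ij}-E_i)-q(P_{m+1,j}-E_{m+1})-qi(P_{m+2,j}-E_{m+2}).
\end{equation}
The orthoprojections $E_1,\dots,E_{m+2}$ are the same for all columns.
We keep only the equalities (\ref{eq8}) which correspond to the $k$ given
elements. They involve $k$ orthoprojections $P_{ij}$ with $i\le m$, at
most $2b$ orthoprojections $P_{m+1,j}$, $P_{m+2,j}$, and at most $m+2$
orthoprojections $E_i$. The total is at most $k+m+2b+2$.

Finally, for $m=\lceil\sqrt{2k}\,\rceil$ and $b=\lceil\sqrt{k/2}\,\rceil$
we have $mb\ge k$ and $m+2b+2<2\sqrt{2k}+5$. \qed

\medskip
The operators $T_1,\dots,T_k$ lie in the complex span of a family of
orthoprojections if and only if their real and imaginary parts lie in its
real span. So the number of orthoprojections needed for $k$ arbitrary
operators is $\nu(L(H),2k)$, and the bound $8k$ following from
\cite{Rab16} can be replaced with an asymptotically sharp one.

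\begin{cor}\label{cor1}
Any $k$ bounded operators on an infinite-dimensional Hilbert space lie in
the complex span of fewer than $2k+4\sqrt k+5$ orthoprojections. Some
$k$-tuples require more than $2k+2\sqrt k-3/2$ orthoprojections.
\end{cor}

\begin{rem}\label{rem1}
{\rm For $\A=L(H)$ each $S_i$ interchanges two orthogonal
infinite-dimensional subspaces. Hence all the orthoprojections in
(\ref{eq8}) have infinite-dimensional range and kernel. Note also that
each operator involves only six of them, and that one integer matrix of
coefficients serves for all $k$-tuples of self-adjoint contractions.}
\end{rem}

\section{Counterexamples}\label{sec4}

The compression of an orthoprojection to a finite-dimensional subspace can
be any positive contraction. So a direct count of parameters gives nothing
beyond $\nu(L(H),k)\ge k$. We use instead the fact that the compression is
largely determined by the off-diagonal block, and that the off-diagonal
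blocks satisfy many linear relations when the subspace reduces the given
operators.

\begin{proposition}\label{prop4}
Let $n\ge4k$. There exist Hermitian $n\times n$ matrices $B_1,\dots,B_k$
with the following property. Let $C_1,\dots,C_k$ be any bounded
self-adjoint operators on a Hilbert space $K$. If the operators
$\diag{B_l,C_l}$, $l=1,\dots,k$, lie in the real span of $N$
orthoprojections on $\mathbb{C}^n\oplus K$, then the number $d=N-k$
satisfies
\[
d\ge0\qquad\text{and}\qquad d(d+3)\ge2k .
\]
\end{proposition}
{\bf Proof}.
1. We first choose the matrices. Let $N\ge1$ and $J\subset\{1,\dots,N\}$
satisfy
\begin{equation}\label{eq9}
N+|J|\le 2k-1 .
\end{equation}
Consider the set $Z(N,J)$ of all collections consisting of a real
$k\times N$ matrix $(c_{lj})$, real numbers $u_{ji}$ with $j\notin J$,
$i\in J$, and Hermitian $n\times n$ matrices $p_1,\dots,p_N$ such that
\begin{equation}\label{eq10}
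p_j-p_j^2=\sum_{i\in J}u_{ji}(p_i-p_i^2),\qquad j\notin J .
\end{equation}
Fix the numbers $c_{lj}$, $u_{ji}$ and the matrices $p_i$, $i\in J$. By
Proposition \ref{prop2}, each of the other matrices $p_j$ then runs over a
set of dimension at most $n^2/2$. Therefore
\begin{align*}
\dim Z(N,J)&\le kN+N^2+|J|n^2+(N-|J|)\frac{n^2}2\\
&<6k^2+(2k-1)\frac{n^2}2<kn^2 .
\end{align*}
We map $Z(N,J)$ to the $kn^2$-dimensional space of $k$-tuples of Hermitian
matrices by taking the sums $\sum_jc_{lj}p_j$, $l=1,\dots,k$. There are
finitely many pairs $(N,J)$ satisfying (\ref{eq9}), and the linearly
dependent $k$-tuples form a proper algebraic subset. So we can choose
linearly independent $B_1,\dots,B_k$ such that $(B_1,\dots,B_k)$ lies in
the image of no $Z(N,J)$.

2. Suppose now that
\[
\diag{B_l,C_l}=\sum_{j=1}^Nc_{lj}P_j,\qquad
P_j=\begin{pmatrix}p_j&b_j^*\\ b_j&*\end{pmatrix},
\]
where the $P_j$ are orthoprojections. Then
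\[
\sum_jc_{lj}p_j=B_l,\qquad \sum_jc_{lj}b_j=0,\qquad p_j-p_j^2=b_j^*b_j .
\]
The first equality shows that the matrix $(c_{lj})$ has rank $k$, so
$d\ge0$. By the second one, $b_1,\dots,b_N$ are real linear combinations
of $d$ operators $f_1,\dots,f_d:\mathbb{C}^n\to K$. By the third one, all
the matrices $p_j-p_j^2$ lie in the real span of the $d(d+1)/2$ matrices
\[
f_\alpha^*f_\beta+f_\beta^*f_\alpha,\qquad 1\le\alpha\le\beta\le d .
\]
Taking a maximal linearly independent subfamily of the matrices
$p_j-p_j^2$, we obtain (\ref{eq10}) for a set $J$ with $|J|\le d(d+1)/2$.
By the choice of $B_1,\dots,B_k$, the pair $(N,J)$ cannot satisfy
(\ref{eq9}). Hence
\[
2k\le N+|J|\le k+d+\frac{d(d+1)}2 ,
\]
that is, $d(d+3)\ge2k$. \qed

\medskip
Taking $C_l=0$, we see that the lower bound in (\ref{eq1}) is forced
already by operators of finite rank.

\begin{cor}\label{cor3}
Suppose a $C^*$-algebra $\A$ contains a $C^*$-subalgebra isomorphic to
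$M_{4k}$, not necessarily with the same unit. Then
$\nu(\A,k)>k+\sqrt{2k}-3/2$. This holds for all $k$ if $\A$ is unital and
properly infinite.
\end{cor}
{\bf Proof}.
Put $n=4k$ and represent $\A$ faithfully on a Hilbert space. Let $e_{ij}$
be matrix units of the subalgebra and $\xi$ a unit vector in the range of
$e_{11}$. The span of the vectors $e_{i1}\xi$ reduces the subalgebra,
which acts on it as $M_n$ acts on $\mathbb{C}^n$. So the matrices $B_l$ of
Proposition \ref{prop4}, regarded as elements of $\A$, have the form
$\diag{B_l,C_l}$. From $d\ge0$ and $d(d+3)\ge2k$ we get
\[
d\ge\sqrt{2k+9/4}-3/2>\sqrt{2k}-3/2 .
\]
In a properly infinite algebra we can take $e_{ij}=s_is_j^*$, where
$s_1,\dots,s_n$ are isometries with orthogonal ranges. \qed

\medskip
We pass to finite matrices. Here Proposition \ref{prop3} is no longer
available, and each matrix costs two orthoprojections.

\begin{thm}\label{th2}
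For all $n$ and $k$, any $k$ Hermitian $n\times n$ matrices lie in the
real span of $2k+5$ orthoprojections. If $n\ge2k$, then there are $k$
Hermitian $n\times n$ matrices which do not lie in the real span of $2k-1$
orthoprojections.
\end{thm}
{\bf Proof}.
1. By Proposition \ref{prop2}, the $k$-tuples lying in the real span of
$N=2k-1$ orthoprojections form a semialgebraic set of dimension at most
\[
kN+N\frac{n^2}2=kn^2-\frac{n^2}2+k(2k-1).
\]
For $n\ge2k$ this is less than $kn^2$, which proves the second statement.

2. The first statement is trivial for $n=1$, so let $n\ge2$. Let
$e_1,\dots,e_n$ be the standard basis. Choose different numbers
$z_1,\dots,z_{n-1}$ of modulus $1$ with positive imaginary parts. For an
integer $l$ we define symmetries $S_l$ and $S_l'$ in $M_n$, which depend
only on the parity of $l$. For each $a$ with $1\le a\le n-1$ and
$a\equiv l\pmod 2$ they act on the span of $e_a$, $e_{a+1}$ by the matrices
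\[
\begin{pmatrix}0&1\\1&0\end{pmatrix}\qquad\text{and}\qquad
\begin{pmatrix}0&z_a\\ \overline{z}_a&0\end{pmatrix}
\]
respectively. Only $e_1$ and $e_n$ can be left outside these blocks. If
$e_1$ is left, we put $S_le_1=S_l'e_1=e_1$. If $e_n$ is left, we put
$S_le_n=e_n$ and $S_l'e_n=-e_n$. Let $E_l=(I+S_l)/2$ and
$E_l'=(I+S_l')/2$. We need two properties of these matrices.

\emph{(i)} A matrix commuting with $S_l$ and $S_l'$ is diagonal, and its
$a$-th and $(a+1)$-th diagonal entries coincide for $a\equiv l\pmod2$.
Indeed, $S_lS_l'$ is a diagonal matrix with pairwise different diagonal
entries, and $S_l$ interchanges $e_a$ and $e_{a+1}$.

\emph{(ii)} For $a\equiv l\pmod 2$, let $J_a$ be the diagonal matrix with
$1$ in the $a$-th place, $-1$ in the $(a+1)$-th place and zeros elsewhere.
Then $J_a$ belongs to both $\T(S_l)$ and $\T(S_l')$.

3. We claim that the linear map
\[
\Lambda(X,X',t)=\bigl(X_l-X_{l+1}+X_l'+t_lE_1\bigr)_{l=1}^k
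\]
is onto the space of $k$-tuples of Hermitian matrices. Here
$X_l\in\T(S_l)$ for $l=1,\dots,k+1$, while $X_l'\in\T(S_l')$ and
$t_l\in\mathbb{R}$ for $l=1,\dots,k$.

Let a tuple $(Z_1,\dots,Z_k)$ of Hermitian matrices be orthogonal to the
range of $\Lambda$ with respect to the trace inner product. Put
$Z_0=Z_{k+1}=0$. For a symmetry $S$, the orthogonal complement of $\T(S)$
consists of the Hermitian matrices commuting with $S$. Hence, for
$l=1,\dots,k+1$,
\begin{equation}\label{eq11}
Z_l-Z_{l-1}\ \text{commutes with }S_l,\qquad
Z_l\ \text{commutes with }S_l',\qquad \tr(Z_lE_1)=0 .
\end{equation}
Suppose that $1\le l\le k$ and $Z_{l-1}=0$. Then $Z_l$ commutes with $S_l$
and $S_l'$, so it has the form described in \emph{(i)}. By (\ref{eq11})
for the index $l+1$, the matrix
\[
Z_l=Z_{l+1}-(Z_{l+1}-Z_l)
\]
is the difference of a matrix commuting with $S_{l+1}'$ and a matrix
commuting with $S_{l+1}$. In view of \emph{(ii)}, $\tr(Z_lJ_a)=0$ for
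$a\equiv l+1\pmod2$. So any two neighboring diagonal entries of $Z_l$
coincide, and $Z_l$ is scalar. Since $E_1\ne0$ and $\tr(Z_lE_1)=0$, we get
$Z_l=0$. By induction all $Z_l$ vanish, and the claim follows.

4. In finite dimensions a surjective linear map has a bounded right
inverse. We apply Proposition \ref{prop1} with $\V=\mathbb{R}E_1$. After
multiplying the given matrices $T_1,\dots,T_k$ by a small positive number,
we obtain
\[
T_l=(P_l-E_l)-(P_{l+1}-E_{l+1})+(P_l'-E_l')+t_lE_1,\qquad l=1,\dots,k .
\]
These formulas involve the orthoprojections $P_1,\dots,P_{k+1}$,
$P_1',\dots,P_k'$ and $E_1,E_2,E_1',E_2'$. Their number is $2k+5$. \qed

\medskip
Comparing the two theorems, we find that adding a zero block to a family
of matrices can lower the number of orthoprojections it needs,
asymptotically by half. Here is a small instance.

\begin{cor}\label{cor4}
There exist Hermitian $28\times28$ matrices $B_1,\dots,B_{14}$ which do
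not lie in the real span of $27$ orthoprojections in $M_{28}$, although
the operators $\diag{B_l,0}$ on $\mathbb{C}^{28}\oplus H$ lie in the real
span of $27$ orthoprojections.
\end{cor}
{\bf Proof}.
Apply Theorem \ref{th2} with $k=14$, $n=28$, and Theorem \ref{th1} with
$m=7$, $b=2$. \qed

\medskip
{\bf Concluding remarks.}

1. By Theorem \ref{th1}, all limit points of the sequence
$(\nu(L(H),k)-k)/\sqrt k$ lie between $\sqrt2$ and $2\sqrt2$. A formal
count of Golod--Shafarevich type suggests that the limit is $2$. Namely,
if $k$ linear relations between $N$ idempotents were as independent as
possible, the algebra they define would have the growth series
\[
\frac{1+t}{1-(N-k-1)t+kt^2}.
\]
Its coefficients are nonnegative only for $N\ge(1+\sqrt k)^2$. For $k=1$
this is the correct value $N=4$. We have no proof that this count gives
either an upper or a lower bound for $\nu(L(H),k)$.

2. Corollary \ref{cor3} applies to every factor $\A$ of type
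$\mathrm{II}_1$, but the proofs of our two upper bounds do not. It would
be interesting to know whether $\nu(\A,k)$ grows there like $k$, as for
infinite factors, or like $2k$, as for large matrices.

\end{document}
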